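# Stability of quasi-periodic, periodic and localized standing waves for coupled nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the Manakov system with any number of components and any signs of the nonlinearity. For every bounded standing wave, the whole unstable spectrum of the linearized equation is expressed through the hyperelliptic curve of the wave. The wave is spectrally stable exactly when its non-decaying part vanishes or reduces to one defocusing component. In particular, all bounded two-component waves of Kleinian, Lamé and Treibich–Verdier type are unstable, in the defocusing as well as the focusing case. The same method proves linear instability of regular multi-component finite-gap solutions of every genus.

## 1. Introduction

The integrable system of $n$ coupled nonlinear Schrödinger equations is

$$
i\psi_{j,t}+\psi_{j,xx}+2\Big(\sum_{l=1}^n s_l|\psi_l|^2\Big)\psi_j=0,\qquad s_j=\pm1 .\tag{1.1}
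$$

It is *focusing* if all $s_j=1$ and *defocusing* if all $s_j=-1$. For $n=2$ it goes back to Manakov [1], and it models polarized light in fibres and two-component condensates. In these applications one needs to know which wave trains survive small perturbations.

Christiansen, Eilbeck, Enolskii and Kostov [2] expressed the standing waves of the two-component focusing system through Kleinian functions of genus two. They also found elliptic reductions related to Lamé and Treibich–Verdier potentials. The construction was extended to $n$ components in [3], general finite-gap solutions are given in [4–6], and the real decaying focusing waves were recently classified in [7].

Stability has been studied for scalar elliptic waves [8, 9], pairs of plane waves [10–13], periodic waves with proportional components [14], and two-component solitons [15, 16]. In particular, it is known from [10, 11] that two defocusing plane waves can be unstable. For two-component elliptic solutions, Upsal and Deconinck [17, §6.2] identified a stable part of the spectrum. They also note that, for non-decaying waves, completeness of the squared eigenfunctions has been checked only example by example. We know of no result that decides stability for the genus two waves of [2].

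Here we settle the question for all solutions

$$
\psi_j=e^{-iE_jt}q_j(x),\qquad Hq_j=E_jq_j,\qquad H=-\partial_x^2+u,\quad u=-2\rho,\quad \rho=\sum_j s_j|q_j|^2,\tag{1.2}
$$

with real $E_j$ and bounded complex $q_j$. All derivatives of $q$ are then bounded. The frequencies may coincide and the spectral curve may be singular. Travelling waves reduce to (1.2) by a Galilean transformation.

Let $a$ be the row $(s_jq_j)$, $b$ the column $(\bar q_j)$, and $E=\operatorname{diag}(E_j)$, so that $\rho=ab$. Put $\psi_j=e^{-iE_jt}(q_j+\eta_j)$ and form the row $v=(s_j\eta_j)$ and the column $w=(\bar\eta_j)$. The linearized equation is $i\partial_t(v,w)=\mathcal L(v,w)$, where

$$
\mathcal L(v,w)=(Hv-vE-2\ell a,\ -Hw+Ew+2\ell b),\qquad \ell=vb+aw.\tag{1.3}
$$

We consider $\mathcal L$ on $L^2(\mathbb R)^{2n}$. The wave is *spectrally stable* if $\operatorname{spec}\mathcal L\subset\mathbb R$.

The curve that integrates the profile equation in [2] turns out to determine all the non-real spectrum of $\mathcal L$ (Theorem 1). From this we deduce that the wave is spectrally stable if and only if

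$$
\gamma(x,x'):=\sum_{j:\ q_j\notin L^2}s_j\,q_j(x)\overline{q_j(x')}=-f(x)\overline{f(x')}\tag{1.4}
$$

for some function $f$, possibly zero (Theorem 2).

Section 2 introduces the Lax matrices and the curve. The spectrum is computed in Section 3, and criterion (1.4) is proved in Section 4. Section 5 applies it to the solutions of [2] and treats nonlinear instability and general finite-gap solutions (Theorem 3).

## 2. Lax representation

We use two known Lax matrices, of sizes $n+1$ and $2$. The second is essentially that of [2, 3], and the passage between them is the duality of [5]; see also [4]. Put

$$
A(\kappa)=\begin{pmatrix}i\kappa&-a\\ b&0\end{pmatrix},\qquad
B(\kappa)=\begin{pmatrix}\kappa^2-\rho&i\kappa a+a'\\ b'-i\kappa b&E+ba\end{pmatrix}.\tag{2.1}
$$

Equations (1.2) give $B'=[A,B]$. With $S=\operatorname{diag}(1,s_1,\dots,s_n)$ we have

$$
A(\bar\kappa)^*S=-SA(\kappa),\qquad B(\bar\kappa)^*S=SB(\kappa).\tag{2.2}
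$$

A column $Y=(\phi,I)$, with $\phi$ scalar, is called a *$(\kappa,\lambda)$-solution* if $Y'=AY$ and $BY=\lambda Y$. These conditions are equivalent to

$$
H\phi=\lambda\phi,\qquad I'=b\phi,\qquad(\lambda-E)I=\phi b'-\phi'b,\qquad \phi'+aI=i\kappa\phi.\tag{2.3}
$$

Let $\lambda\notin\{E_j\}$ and $H\phi=\lambda\phi$. The third equation defines $I$, and the second follows from it. Since $(H-\lambda)\phi'=2\rho'\phi=-(H-\lambda)(aI)$, the map $K\phi=\phi'+aI$ preserves the solution space of $H\phi=\lambda\phi$. Its matrix on the Cauchy data $(\phi,\phi')$ is

$$
K=iJ+\begin{pmatrix}-G'/2&G\\ (u-\lambda)G-G''/2&G'/2\end{pmatrix},
$$

where

$$
G=1-\sum_j\frac{s_j|q_j|^2}{\lambda-E_j},\qquad J=\sum_j\frac{s_j\operatorname{Im}(q_j\bar q_j')}{\lambda-E_j}.
$$

The eigenvalues of $K$ are $ik$, with

$$
k=J(\lambda)+y,\qquad y^2=R(\lambda):=\tfrac12GG''-\tfrac14G'^2+(\lambda-u)G^2.\tag{2.4}
$$

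Thus $J$ and $R$ are real rational functions independent of $x$, and $R=\lambda+O(1/\lambda)$.

Let $\Gamma$ be the compact Riemann surface of $y^2=R(\lambda)$, and let $P_0$ be its point at infinity. Conjugation acts by $\overline{(\lambda,y)}=(\bar\lambda,\bar y)$, and its fixed points are called *real*. The logarithmic derivative of an eigenfunction of $K$ is

$$
m(P,x)=\frac{G'/2+iy}{G}.
$$

Near $P_0$ we have $\lambda=k^2+O(1/k)$ and $m=ik+O(1/k)$, uniformly in $x$.

For non-real $\lambda$, the Weyl solutions $\phi_\pm$, square integrable at $\pm\infty$, are unique up to factors. They are therefore eigenfunctions of $K$. Their logarithmic derivatives $m_\pm$ are the two branches of $m$, and by Weyl's theory

$$
\pm\operatorname{Im}m_\pm\,\operatorname{Im}\lambda>0,\qquad m_\pm(\bar\lambda)=\overline{m_\pm(\lambda)}.\tag{2.5}
$$

Since $m_\pm$ are holomorphic off $\mathbb R$, the finite branch points $\lambda_0<\dots<\lambda_{2g}$ are real. Put

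$$
\Sigma=[\lambda_0,\lambda_1]\cup\dots\cup[\lambda_{2g},\infty),\qquad \Omega=\mathbb C\setminus\Sigma .
$$

Over $\mathbb R\setminus\Sigma$ the function $m$ is real, so by (2.5) each of $m_\pm$ is meromorphic on $\Omega$. The real points of $\Gamma$ are those over $\Sigma\cup\{\infty\}$. They divide $\Gamma$ into two copies $\Gamma_\pm$ of $\Omega$, on which $m=m_\pm$. Near $P_0$ the half $\Gamma_+$ is given by $\operatorname{Im}k>0$. Writing $k_\pm(\lambda)$ for $k$ on $\Gamma_\pm$, we have

$$
k_-(\bar\lambda)=\overline{k_+(\lambda)}.\tag{2.6}
$$

Let $M$ be the unique harmonic function on $\Gamma\setminus\{P_0\}$ with $M=\operatorname{Im}k+o(1)$ at $P_0$. It is odd under conjugation and under interchange of sheets. By the minimum principle it is positive on $\Gamma_+$. Its value on $\Gamma_\pm$ is $\pm M(\lambda)$, where

$$
M(\lambda)=\Big|\operatorname{Im}\int_{\lambda_0}^\lambda\frac{\pi_g(z)\,dz}{2\sqrt{\prod_i(z-\lambda_i)}}\Big| .\tag{2.7}
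$$

Here $\pi_g$ is the monic polynomial of degree $g$ for which the integrals over the finite gaps vanish.

The next two lemmas are familiar for nonsingular curves. We prove them in a form that includes all degenerations.

**Lemma 1.** *Fix $x$. Over an interior point of $\Sigma$, the function $m$ takes two distinct finite values. At each $\lambda_i$ it is locally injective as a map from $\Gamma$ to the sphere. The operator $H$ has no eigenvalue in $\Sigma$.*

*Proof.* A small disc over an interior point consists of half-discs of $\Gamma_+$ and $\Gamma_-$ lying over opposite half-planes. By (2.5), $\operatorname{Im}m$ does not change sign in it. By the open mapping theorem, $m$ is finite and non-real there. The sign of $\operatorname{Im}m$ is opposite in the two discs.

At $\lambda_i$ take a coordinate $z=\sqrt{\pm(\lambda-\lambda_i)}$ that is real along the gap. Then $m$ is real or infinite exactly when $z$ is real, which forces local degree one.

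It follows that the diagonal Green function $1/(m_--m_+)$ is $O(|\lambda-E_*|^{-1/2})$ near every $E_*\in\Sigma$, for every $x$. So $E_*$ is not an eigenvalue. ∎

Write $\|\phi\|_x=|\phi(x)|+|\phi'(x)|$.

**Lemma 2.**

(a) *Near each point of $\Gamma\setminus\{P_0\}$ there is a holomorphic family of nonzero solutions of $H\phi=\lambda\phi$ with $\phi'/\phi=m$ and $\|\phi\|_x\le Ce^{-M(P)x}$ on $\mathbb R$. The constant is locally uniform in $P$. On $\Gamma_\pm$ we denote these solutions by $\phi_\pm$.*

(b) *For every $\lambda\in\mathbb C$ and $\varepsilon>0$, each nonzero solution satisfies $\|\phi\|_x\ge c\,e^{-(M(\lambda)+\varepsilon)|x|}$ with some $c>0$.*

(c) *If $\lambda\in\Omega$ is not an eigenvalue of $H$, then $\|\phi_\pm\|_x\ge c\,e^{\mp M(\lambda)x}$ and $\lambda\notin\operatorname{spec}H$.*

*Proof.* (a) Let $\varphi(P,x)$ be the solution with Cauchy data $(1,m(P,0))$ at $0$. It is meromorphic on $\Gamma\setminus\{P_0\}$, with poles bounded by the polar divisor $\mathfrak d$ of $m(\cdot,0)$ there.

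In a neighbourhood $U$ of $P_0$ independent of $x$, we have $\varphi=\exp\int_0^xm$. So $e^{-ikx}\varphi$ is holomorphic and nonzero in $U$, and equals $1$ at $P_0$. By the residue theorem for $d\log\varphi$, the divisor of $\varphi$ is $\mathfrak d(x)-\mathfrak d$, where $\mathfrak d(x)$ is effective, has the degree of $\mathfrak d$, and lies outside $U$.

Let $\mathcal G(P,Q)=\log\operatorname{dist}(P,Q)+O(1)$ be a Green function of $\Gamma$. Comparison of singularities gives

$$
\log|\varphi(P,x)|+xM(P)=\sum_{Q\in\mathfrak d(x)}\mathcal G(P,Q)-\sum_{Q\in\mathfrak d}\mathcal G(P,Q)+c(x).
$$

Evaluation at $P_0$ shows that $c(x)$ is bounded. Hence

$$
|\varphi(P,x)|\le Ce^{-M(P)x}\prod_{Q\in\mathfrak d}\operatorname{dist}(P,Q)^{-1}.
$$

Now cancel the pole, if there is one, by a power of a local coordinate. The differential equation gives the same bound for the derivative.

(b) Take a small circle about $\lambda$ that avoids the finitely many points where the two values of $m(\cdot,0)$ coincide or one is infinite. By (a), the transfer matrix from $0$ to $x$ is $O(e^{(M(\lambda)+\varepsilon)|x|})$ on this circle. It is entire in $\lambda$, so the bound holds at the centre. Its determinant is $1$, so its inverse obeys the same bound.

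(c) The Wronskian of $\phi_+$ and $\phi_-$ is a nonzero constant. Together with (a), this gives the lower bounds and an exponentially decaying resolvent kernel. ∎

For $\lambda\in\Omega$ define

$$
Y_\pm(\lambda)=\Big(\phi_\pm,\ \int_{\pm\infty}^xb\,\phi_\pm\Big)=O(e^{\mp M(\lambda)x}).\tag{2.8}
$$

For $\lambda\notin\{E_j\}$ this is a $(k_\pm(\lambda),\lambda)$-solution. It is locally holomorphic in $\lambda$. The last equation of (2.3) therefore shows that $k_\pm$ have no poles in $\Omega$, and that $Y_\pm$ is a $(k_\pm(\lambda),\lambda)$-solution for every $\lambda\in\Omega$.

## 3. Unstable spectrum in terms of the hyperelliptic curve

Squared eigenfunctions are known to solve the linearized equation. Degasperis, Lombardo and Sommacal [12] observed that, for matrices of size greater than two, they can be bounded outside the Lax spectrum. We need the converse, that they account for every unstable point. The recursion operator commutes with the linearization (see [18]), and we shall see that on solutions with non-real frequency it becomes a local operator.

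**Lemma 3.** *Let $\omega\notin\mathbb R$. The equation $\mathcal L(v,w)=\omega(v,w)$ has a nonzero bounded solution if and only if, for some $\kappa\in\mathbb C$, there is a nonzero bounded matrix function $\Psi$ with*

$$
\Psi'=[A,\Psi],\qquad[B,\Psi]=\omega\Psi.\tag{3.1}
$$

*Proof.* Write

$$
\Psi=\begin{pmatrix}\alpha&v\\ w&D\end{pmatrix},\qquad\Delta=D-\alpha,\qquad\Pi=b'v-bv'+w'a-wa' ,
$$

where scalars added to matrices stand for multiples of the identity. The first equation of (3.1) reads

$$
\alpha'=-\ell,\quad D'=bv+wa,\quad v'=i\kappa v-a\Delta,\quad w'=-i\kappa w-\Delta b.\tag{3.2}
$$

Differentiating the last two equations and comparing with (2.1), we find that (3.2) implies

$$
\big([B,\Psi]_{12},[B,\Psi]_{21}\big)=\mathcal L(v,w),\qquad[B,\Psi]_{22}=\Pi+[E,D].\tag{3.3}
$$

So a solution of (3.1) gives a solution $(v,w)$. If $v=w=0$, then $\omega D=[E,D]$ and hence $D=0$. Also $\operatorname{tr}\Psi=0$, so $\Psi=0$. This proves sufficiency.

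Conversely, let $(v,w)$ be a bounded solution. Its derivatives are then bounded too. Equations (1.2) and (1.3) give

$$
\Pi'=(\omega-\operatorname{ad}E)(bv+wa).
$$

The map $\omega-\operatorname{ad}E$ is invertible, since $\omega$ is not real. Define the bounded functions $D=(\omega-\operatorname{ad}E)^{-1}\Pi$ and $\alpha=-\operatorname{tr}D$. They satisfy the first two equations of (3.2). Put

$$
\Lambda(v,w)=(\tilde v,\tilde w)=(v'+a\Delta,\ -w'-\Delta b).
$$

We claim that this is again a solution. Let $\mathcal Tv=Hv-vE-\omega v$, so that $\mathcal Tv=2\ell a$. Then

$$
\mathcal T(v')=2(\ell a)'+2\rho'v .
$$

Using $\omega\Delta-[E,\Delta]=\Pi+\operatorname{tr}\Pi$ and $\Pi+D''=2b'v+2w'a$, we also get

$$
\begin{aligned}
\mathcal T(a\Delta)&=-a(\Pi+\operatorname{tr}\Pi+\Delta'')-2a'\Delta'\\
&=-2\rho'v-2\ell a'-2(2aw'+vb'+a'w)\,a .
\end{aligned}
$$

Adding the two gives

$$
\mathcal T\tilde v=2(v'b-aw')a=2(\tilde vb+a\tilde w)a,
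$$

which is the required equation for $\tilde v$. The equation for $\tilde w$ follows from the symmetry $(a,b,v,w,D,\omega)\mapsto(b^T,a^T,w^T,v^T,D^T,-\omega)$.

Thus $\Lambda$ acts linearly on the finite-dimensional space of bounded solutions. An eigenvector with eigenvalue $i\kappa$ satisfies all of (3.2). By (3.3), three blocks of $[B,\Psi]-\omega\Psi$ vanish. The fourth vanishes because the trace is zero. ∎

The operator $\mathcal L$ anticommutes with the antilinear map

$$
(v_j,w_j)\mapsto(s_j\bar w_j,s_j\bar v_j).\tag{3.4}
$$

It is also conjugate to $\mathcal L^*$ through $(v_j,w_j)\mapsto(s_jv_j,-s_jw_j)$. Its spectrum is therefore symmetric about both axes.

The *hull* of $q$ is the set of locally uniform limits of its translates. The following link between spectrum and bounded solutions is of a standard type; compare [20].

**Lemma 4.** *If $\mathcal Lf=\omega f$ has a nonzero bounded solution, then $\omega\in\operatorname{spec}\mathcal L$. If $\omega\in\operatorname{spec}\mathcal L$, then such a solution exists, with $\omega$ or $\bar\omega$, for some wave in the hull of $q$.*

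*Proof.* A bounded solution either lies in $L^2$ or gives a Weyl sequence when cut off.

Suppose that no wave in the hull has a nonzero bounded solution at $\omega$. Put $\|f\|_*=\sup_x\|f\|_{L^2(x,x+1)}$. Then, on the domain of $\mathcal L$,

$$
\|f\|_*+\|f'\|_*\le C\|(\mathcal L-\omega)f\|_* .
$$

Indeed, suitable translates of a normalized sequence violating this estimate would have a subsequence converging locally to such a solution.

Apply the estimate to $\theta f$, where $\theta=\operatorname{sech}\varepsilon(x-x_0)$. For small $\varepsilon$ the commutator is absorbed on the left, and so

$$
\|f\|^2_{L^2(x_0,x_0+1)}\le C\|\theta(\mathcal L-\omega)f\|_{L^2}^2 .
$$

Integration over $x_0$ shows that $\mathcal L-\omega$ is bounded below. If it is not onto, then $\bar\omega$ is an eigenvalue of $\mathcal L^*$, and hence of $\mathcal L$. ∎

**Theorem 1.** *Let $q$ be any bounded standing wave. Let $\mathcal S$ be the set of differences $\lambda-\mu$, with $\lambda,\mu\in\Omega$, such that $k_+(\lambda)=k_+(\mu)$ and either*

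* $M(\lambda)=M(\mu)$, *or*
* $M(\lambda)<M(\mu)$ *and $\mu$ is an eigenvalue of $H$.*

*Then*

$$
\operatorname{spec}\mathcal L\setminus\mathbb R=\{\pm\omega,\ \pm\bar\omega:\ \omega\in\mathcal S\}\setminus\mathbb R .
$$

*Proof.* Let $\omega=\lambda-\mu\in\mathcal S$ be non-real, and put $\kappa=k_+(\lambda)$. By (2.2) and (2.6), the nonzero matrix

$$
\Psi=Y_+(\lambda)\,Y_-(\bar\mu)^*S\tag{3.5}
$$

solves (3.1). By (2.8) it is $O(e^{(M(\mu)-M(\lambda))x})$. This proves boundedness in the first case, and boundedness for $x\le0$ in the second. In the second case $\phi_-(\mu)$ also decays exponentially at $+\infty$, so both factors are bounded for $x\ge0$. Lemmas 3 and 4 and the symmetry of the spectrum give one inclusion.

For the other inclusion, note that all waves in the hull have the same $J$ and $R$, and hence the same $k_+$ and $M$. Their Schrödinger operators are strong resolvent limits of translates of $H$, so their spectra lie in $\operatorname{spec}H$. By Lemma 2(c), their sets $\mathcal S$ are contained in that of $q$. It therefore suffices to analyse a nonzero bounded solution of (3.1).

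Left multiplication by $B$ preserves the finite-dimensional space of such solutions. We may thus assume

$$
B\Psi=\lambda\Psi,\qquad\Psi B=\mu\Psi,\qquad\omega=\lambda-\mu .
$$

The substitution $\Psi\mapsto S\Psi^*S$ replaces $(\kappa,\lambda,\mu)$ by $(\bar\kappa,\bar\mu,\bar\lambda)$. So we may also assume $\lambda\notin\mathbb R$.

The $(\kappa,\lambda)$-solutions are spanned by those $Y_\pm(\lambda)$ for which $k_\pm(\lambda)=\kappa$. Therefore

$$
\Psi=Y_+Z_++Y_-Z_-,\qquad Z_\pm'=-Z_\pm A,\qquad Z_\pm B=\mu Z_\pm ,
$$

where the row $Z_\pm$ is zero unless $k_\pm(\lambda)=\kappa$. The first rows of $\Psi$ and $A\Psi$ are $\phi_+Z_++\phi_-Z_-$ and $\phi_+'Z_++\phi_-'Z_-$, and both are bounded. Solving for $Z_\pm$ and using Lemma 2(a) gives $Z_\pm=O(e^{\pm M(\lambda)x})$.

Suppose $Z_+\ne0$. Then $SZ_+^*$ is a $(\bar\kappa,\bar\mu)$-solution that is $O(e^{M(\lambda)x})$. Its first component is nonzero, since otherwise the other components would be constant and hence zero. Lemma 2(b), applied as $x\to-\infty$, gives $M(\mu)\ge M(\lambda)>0$.

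Hence $\mu\in\Omega$ and $SZ_+^*$ is a multiple of $Y_-(\bar\mu)$. By (2.6), $k_+(\mu)=\kappa$. If $\mu$ is not an eigenvalue of $H$, then Lemma 2(c), applied as $x\to+\infty$, gives $M(\mu)\le M(\lambda)$. Thus $\omega\in\mathcal S$.

If $Z_-\neq0$, the same argument with the two ends exchanged gives $\bar\omega\in\mathcal S$. ∎

## 4. Stable standing waves

We must now decide whether $\mathcal S$ contains a non-real point. The main step does not use hyperellipticity, so we state it for a general real curve.

Call $(\Gamma,k,P_0)$ a *real triple of degree $d$* if:

* $\Gamma$ is a compact connected Riemann surface with an antiholomorphic involution $P\mapsto\bar P$;
* $k$ is a meromorphic function of degree $d$ with $k(\bar P)=\overline{k(P)}$;
* $P_0$ is a real simple pole of $k$.

Let $M$ and $N$ be the harmonic functions on $\Gamma\setminus\{P_0\}$ with

$$
M=\operatorname{Im}k+o(1),\qquad N=\operatorname{Im}k^2+o(1)\qquad\text{at }P_0 .
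$$

Both are odd under conjugation. The differentials $dp=2i\,\partial M$ and $d\nu=2i\,\partial N$ are the real-normalized quasi-momentum and quasi-energy of [19]. For the curve of Section 2, $N=\operatorname{Im}\lambda$.

**Proposition.** *Let $d\ge2$. Suppose that, apart from finitely many pairs $(P,Q)$,*

$$
k(P)=k(Q)\ \text{ and }\ M(P)=M(Q)\quad\Longrightarrow\quad N(P)=N(Q).\tag{4.1}
$$

*Then $d=2$ and all ramification points of $k$ are real.*

*Proof.* Let $\mathcal C$ be the normalization of the closure of $\{(P,Q):k(P)=k(Q),\ P\ne Q\}$. It may be disconnected, but $P$ and $Q$ map each component onto $\Gamma$. Conjugation acts on $\mathcal C$. Since $k$ is unramified at $P_0$, the points $P$ and $Q$ never both equal $P_0$.

On $\mathcal C$ define

$$
h=M(P)-M(Q),\qquad \tilde h=N(P)-N(Q),
$$

$$
d\xi=dp(P)-dp(Q),\qquad d\omega=d\nu(P)-d\nu(Q),
$$

and the meromorphic functions $c=d\omega/d\xi$ and $c_1=dc/d\xi$. Near $P_0$ we can take $p=k+O(1/k)$, and then $\nu=p^2+O(1)$. Consequently

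$$
c_1=2\ \text{ where }P=P_0,\qquad c_1=-2\ \text{ where }Q=P_0.\tag{4.2}
$$

In particular, $h$ and $c$ are nonconstant on each component.

*Step 1: every zero of $h$ is a real point of $\mathcal C$.* A harmonic function has no isolated zeros. By continuity it is enough to treat a short arc of zeros on which $dh\ne0$.

By (4.1), $\tilde h$ also vanishes on this arc. So $h$ and $\tilde h$ are both odd under the Schwarz reflection $\varrho$ in the arc. They are also odd under conjugation. The local biholomorphism $\Theta(X)=\overline{\varrho X}$ therefore preserves $d\xi$, $d\omega$ and $c$.

Its graph lies in an irreducible component of the algebraic curve $c(X)=c(X')$ in $\mathcal C\times\mathcal C$. Let $\mathcal Z$ be the normalization of that component. Writing $X=(P,Q)$ and $X'=(P',Q')$, we obtain four maps of $\mathcal Z$ onto $\Gamma$. By analytic continuation, on all of $\mathcal Z$ we have $c_1(X)=c_1(X')$ and

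$$
\begin{aligned}
dp(P)-dp(P')&=dp(Q)-dp(Q'),\\
d\nu(P)-d\nu(P')&=d\nu(Q)-d\nu(Q').
\end{aligned}\tag{4.3}
$$

By (4.2), at a point where $P$ or $P'$ equals $P_0$, neither $Q$ nor $Q'$ does. So the two sides of each equation (4.3) have no common pole, and they are holomorphic. The functions $M(P)-M(P')$ and $N(P)-N(P')$ then extend harmonically to the compact surface $\mathcal Z$, and are constant. All four sides in (4.3) therefore vanish.

Take a point of $\mathcal Z$ where $P=P_0$. Since $dp(P)=dp(P')$, we have $P'=P_0$ there too. The function $d\nu/dp$ takes equal values at $P$ and $P'$. It has a simple pole at $P_0$, so it is injective near $P_0$. Hence $P=P'$ locally, and so on all of $\mathcal Z$. In the same way $Q=Q'$. Thus $\Theta$ is the identity, and the arc is real.

Step 1 has two consequences. First, a ramification point $P$ of $k$ is real, because $(P,P)$ lifts to a zero of $h$. Second, two distinct points of a finite fibre with the same value of $M$ are both real.

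*Step 2: $d=2$.* Over the upper half-plane $k$ is unramified, and $M$ separates the points of each fibre. Label the sheets $U_1,\dots,U_d$ by decreasing $M$. The sheets over the lower half-plane are $\bar U_1,\dots,\bar U_d$.

Over a finite real regular value of $k$, let $P_i$ be the boundary point of $U_i$. Then $M(P_1)\ge\dots\ge M(P_d)$. Conjugation permutes these points and changes the sign of $M$, so

$$
M(P_{d+1-i})=-M(P_i)=M(\bar P_i).
$$

If $P_i$ is not real, the second consequence of Step 1 forces $\bar P_i=P_{d+1-i}$. Hence $U_i$ is glued along the real axis only to $\bar U_i$ and $\bar U_{d+1-i}$.

The sheets with indices $1$ and $d$ are therefore joined to no others. Since $\Gamma$ stays connected when finitely many points are removed, $d=2$. ∎

We return to standing waves and compute the degree of $k$. Let $r$ be the rank of the Hermitian kernel $\gamma$ in (1.4).

**Lemma 5.** *The degree of $k$ is $r+1$. The function $k_+$ is injective on $\Omega$ if and only if (1.4) holds.*

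*Proof.* If $E_j\in\Omega$, the bounded solution $q_j$ has zero Wronskian with both $\phi_\pm$, so $q_j\in L^2$. If $E_j\in\Sigma$ and $q_j\neq0$, then $q_j\notin L^2$ by Lemma 1. Thus $\gamma$ is the sum, over the distinct frequencies $E_*\in\Sigma$, of the kernels

$$
\sum_{E_j=E_*}s_jq_j(x)\overline{q_j(x')}=\sum_{l=1}^{r_*}\epsilon_lf_l(x)\overline{f_l(x')}.
$$

Here $r_*\le2$, $\epsilon_l=\pm1$, and the $f_l$ are independent solutions of $Hf=E_*f$. The ranks $r_*$ add up to $r$.

Apart from its simple pole at $P_0$, the function $k$ can have poles only over these $E_*$. Their total order over $E_*$ is the larger of the pole orders of $\operatorname{tr}K$ and $\det K$. The matrix $K$ has at most a simple pole there, with residue

$$
\phi\mapsto\sum_l\epsilon_lf_l(\phi\bar f_l'-\phi'\bar f_l)
$$

of rank $r_*$. The total order is therefore $r_*$ when $r_*$ is $0$ or $2$, and at most $1$ when $r_*=1$.

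In the last case, fix $x$ with $f(x)\neq0$. By (2.3),

$$
ik=\epsilon f\,\frac{\bar f'-m\bar f}{\lambda-E_*}+O(1+|m|).
$$

Lemma 1 gives $|\bar f'-m\bar f|\ge c(1+|m|)|\lambda-E_*|^{1/2}$ near at least one point over $E_*$. So there is a pole, and $\deg k=r+1$.

If $r=0$, then $k_+$ is injective. If $r\ge2$, a generic fibre has two points in the same half of $\Gamma$, so by (2.6) $k_+$ is not injective.

Let $r=1$, so that $\gamma=\epsilon f(x)\overline{f(x')}$. The involution $\tau$ of the double cover $k$ commutes with conjugation. It therefore either preserves or exchanges $\Gamma_\pm$, and $k_+$ is injective exactly when it exchanges them.

From $Y'=AY$ we get $(Y^*SY)'=-2\operatorname{Im}\kappa\,|\phi|^2$. On $\Gamma_+$ this gives

$$
2\operatorname{Im}k\int_x^\infty|\phi|^2=|\phi(x)|^2+\sum_js_j|I_j(x)|^2.\tag{4.4}
$$

Let $P\in\Gamma_+$ tend to the second pole $\tau P_0$, and choose $x$ with $\phi(\tau P_0,x)\ne0$. The $I_j$ with $E_j\ne E_*$ stay bounded. Put $\mathcal I=\int_{+\infty}^x\bar f\phi$. Then $ik\phi=\epsilon f\mathcal I+O(1)$, so $\mathcal I\to\infty$. The right side of (4.4) is $\epsilon|\mathcal I|^2+O(1)$, so $\operatorname{Im}k(P)$ has the sign $\epsilon$.

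The point $\tau P$ is near $P_0$ and has the same value of $k$. It lies in $\Gamma_-$ exactly when $\epsilon=-1$. ∎

**Theorem 2.** *For a bounded standing wave of (1.1), with any $n$ and any signs $s_j$, the following are equivalent:*

1. *the wave is spectrally stable;*
2. *$k_+$ is injective on $\Omega$;*
3. *condition (1.4) holds.*

*If they fail, there are $\lambda,\mu\in\Omega$ with $k_+(\lambda)=k_+(\mu)$, $M(\lambda)=M(\mu)$ and $\operatorname{Im}(\lambda-\mu)>0$.*

*Proof.* Statements 2 and 3 are equivalent by Lemma 5. If 2 holds, then $\mathcal S=\{0\}$, and Theorem 1 gives 1.

Suppose that no pair as in the last assertion exists. Then (4.1) holds for points of $\Gamma_+$, and by conjugation for points of $\Gamma_-$. It also holds for real points, where $N=0$. By the Proposition, either $\deg k=1$, or $\deg k=2$ and the ramification points are real.

In the second case ramification points exist, by the Riemann–Hurwitz formula. At such a point $\tau$ is a rotation by $\pi$, so it exchanges the two sides of the real locus. In both cases $k_+$ is injective.

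Thus, if 2 fails, such a pair exists, and 1 fails by Theorem 1. ∎

The criterion takes a simple form in three cases.

* A **focusing** wave is stable exactly when $q\in L^2$.
* A **defocusing** wave is stable exactly when its components outside $L^2$ are all proportional.
* A wave with **distinct frequencies** is stable exactly when at most one component lies outside $L^2$, and any such component has $s_j=-1$.

## 5. Periodic and quasi-periodic solutions

The solutions of [2] correspond to $n=2$, $s_j=1$, $(\mathcal U,\mathcal V)=\sqrt2\,\psi$ and $E_j=-a_j$. For a nonsingular curve of genus two, formula (2.4) becomes

$$
k=\frac{\sqrt{\prod_{i=0}^4(\lambda-\lambda_i)}}{(\lambda+a_1)(\lambda+a_2)}-\frac{C_1}{2(\lambda+a_1)}-\frac{C_2}{2(\lambda+a_2)},
$$

where $a_j$ and $C_j$ are the frequencies and phase constants of [2]. This function and the integral (2.7) give the whole unstable spectrum.

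By Theorem 2, every bounded nonzero periodic or quasi-periodic solution of [2] is unstable. This covers the Kleinian solutions, their reductions to two elliptic moduli, and the Lamé and Treibich–Verdier solutions. For defocusing and mixed signs, the same holds for every two-component periodic or quasi-periodic wave with $E_1\ne E_2$ and both components nonzero.

As a check, take $n=1$, $s_1=1$ and $q=1$. Then $\lambda=p^2-2$, $k=p-1/p$ and $M=\operatorname{Im}p$. The nontrivial pairs in Theorem 1 are $p=e^{i\theta}$ and $p'=-e^{-i\theta}$. They give $\omega=2i\sin2\theta$, the classical band of modulational instability.

**Corollary.** *Suppose that (1.4) fails.*

(a) *Let $q_j(x+L)=e^{i\theta_j}q_j(x)$ for all $j$. For every sufficiently large multiple $L'$ of $L$, there is an unstable mode with the same Floquet conditions over $L'$ as the wave.*

(b) *The wave is nonlinearly unstable in $H^1(\mathbb R)$. That is, there is $\varepsilon_0>0$ such that, for all small $\delta$, some perturbation of norm at most $\delta$ reaches norm $\varepsilon_0$ within time $O(\log(1/\delta))$.*

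*Proof.* (a) The pair given by Theorem 2 lies on an arc of $\mathcal C$ along which $h=0$ and $\operatorname{Im}\omega>0$. Let $e^{ip(\lambda)L}$ be the Floquet multiplier of $\phi_+$, so that $\operatorname{Im}p=M$. Then $\xi=p(\lambda)-p(\mu)$ is real and nonconstant on the arc.

The entries $v_j$ and $w_j$ of (3.5) have multipliers $e^{i\xi L+i\theta_j}$ and $e^{i\xi L-i\theta_j}$. For all large $L'$, the range of $\xi$ meets $2\pi\mathbb Z/L'$.

(b) We use the standard argument of [21]. The bounded mode with $\operatorname{Im}\omega>0$ gives an eigenfunction or a Weyl sequence in $H^1$. So $e^{-i\mathcal L}$ has spectral radius $e^\beta>1$ on $H^1$, and an approximate eigenvalue of that modulus.

Given an integer $T$, take the real or imaginary part, with respect to (3.4), of a sufficiently accurate unit approximate eigenvector. This gives a perturbation $f$ with

$$
\|e^{-it\mathcal L}f\|\le Ce^{\beta t}\quad(0\le t\le T),\qquad \|e^{-iT\mathcal L}f\|\ge\tfrac14e^{\beta T},
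$$

where $C$ does not depend on $T$.

Start the nonlinear equation from the perturbation $\varepsilon e^{-\beta T}f$. The nonlinear terms are $O(\|\eta\|^2)$ in $H^1$, and $\|e^{-it\mathcal L}\|\le Ce^{3\beta t/2}$. Duhamel's formula and a continuity argument bound the deviation from the linear solution by $C\varepsilon^2e^{2\beta(t-T)}$ on $[0,T]$. For a small fixed $\varepsilon$, the norm at time $T$ is at least $\varepsilon/8$. ∎

The Proposition also applies to solutions that are not standing waves. For a solution $\psi(x,t)$, form the matrices (2.1) with $\psi$ in place of $q$ and with $E=0$. Then (1.1) is the compatibility condition of

$$
Y_x=AY,\qquad iY_t=BY.\tag{5.1}
$$

Call $\psi$ a *regular finite-gap solution of degree $d$* if there is a real triple of degree $d$ with the following property. For all $P$ outside a finite set, system (5.1) at $\kappa=k(P)$ has a nonzero solution

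$$
Y(P)=e^{-M(P)x+N(P)t}F(P;x,t),
$$

where $F$ is almost periodic in $(x,t)$.

Up to a scalar gauge factor, this is the form of the Baker–Akhiezer vector for the theta-function solutions of [4–6], whenever the theta functions in the denominators stay away from zero. An irreducible spectral curve has $d=n+1$. In particular, the trigonal solutions of [6] have $d=3$.

**Theorem 3.** *Every regular finite-gap solution of degree $d\ge3$ is linearly unstable, for any genus and any signs $s_j$. More precisely, its linearized equation has a solution $e^{\beta t}F(x,t)$ with $\beta>0$ and $F$ nonzero and almost periodic.*

*Proof.* By the Proposition, (4.1) fails for infinitely many pairs. Choose one for which $P$, $Q$ and their conjugates avoid the exceptional set. Order it so that $\beta=N(P)-N(Q)>0$.

By (2.2), the matrix $\Psi=Y(P)Y(\bar Q)^*S$ satisfies $\Psi_x=[A,\Psi]$ and $i\Psi_t=[B,\Psi]$. Since $M(P)=M(Q)$, it equals $e^{\beta t}$ times a nonzero almost periodic matrix.

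The identities (3.3) follow from (3.2) alone, so the off-diagonal blocks $(v,w)$ solve the linearized equation. If they vanished identically, (3.3) would give $D_t=0$. As $\operatorname{tr}\Psi$ is constant, $\Psi$ would then be independent of $t$. This contradicts its decay as $t\to-\infty$.

The real or the imaginary part of $(v,w)$ with respect to (3.4) is the required solution. ∎

## 6. Conclusions

The curve of a standing wave of the Manakov system determines its whole unstable spectrum, together with the eigenvalues of $H$ when solitons are present. This yields the criterion (1.4) for all bounded standing waves. The stable ones are solitons on a background that is effectively zero or scalar defocusing. Wave trains with two independent components are unstable even in the defocusing case, where the Lax operator is self-adjoint. The instability known for pairs of plane waves thus extends to regular finite-gap solutions of every genus.

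For waves satisfying (1.4) we have proved spectral stability only. Their nonlinear stability, infinite-gap solutions and non-integrable couplings are not treated here.
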